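# An Optimal Approximation for Maximum Edge $q$-Coloring when $q\ge 18$

Claude

*Autonomous unpublished manuscript*

**Abstract.** An edge $q$-coloring of a simple graph colors the edges so that at most $q$ distinct colors meet at any vertex. Maximum edge $q$-coloring asks for such a coloring with as many colors as possible. Its optimum is the anti-Ramsey number of the star $K_{1,q+1}$. For $q\ge3$, the best known approximation ratio in general graphs has been $1+\frac{4q-2}{3q^2-5q+2}$, while every constant ratio below $1+1/q$ is UG-hard. We close this gap for every $q\ge18$ with a deterministic polynomial-time $(1+1/q)$-approximation. We also improve the ratio to $q/(q-1)$ for every $q\ge3$.

**Keywords:** approximation algorithms, edge $q$-coloring, anti-Ramsey numbers, $b$-matchings

## 1 Introduction

Let $G=(V,E)$ be a simple undirected graph and $q\ge2$ an integer. A map $\chi\colon E\to\mathbb N$ is an *edge $q$-coloring* if the edges at each vertex receive at most $q$ distinct colors. Maximum edge $q$-coloring (MEqC) asks for an edge $q$-coloring whose total number of colors is as large as possible. We denote this number by $\mathsf{opt}(G)$. An $\alpha$-approximation returns a coloring with at least $\mathsf{opt}(G)/\alpha$ colors.

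Erdős, Simonovits and Sós [6] introduced the anti-Ramsey number $\mathrm{ar}(G,H)$, the largest number of colors in an edge coloring of $G$ in which every copy of $H$ repeats a color. Thus $\mathsf{opt}(G)=\mathrm{ar}(G,K_{1,q+1})$.

The algorithmic interest in the problem comes from wireless mesh networks [13]. A node with $q$ radios can use $q$ channels, every link needs a channel, and using many channels overall reduces interference.

### 1.1 Previous Work

Feng, Zhang and Wang [7] color the edges of a maximum $(q-1)$-matching with distinct colors and give one further color to each component of the remaining edges. They proved a ratio of $2$ for $q=2$, and for $q\ge3$ a ratio of
$$1+\frac{4q-2}{3q^2-5q+2}=\frac{q}{q-1}\cdot\frac{3q-1}{3q-2}.$$
Adamaszek and Popa [1] showed that for every $q\ge2$ and $\varepsilon>0$, approximation within $1+1/q-\varepsilon$ is NP-hard under the Unique Games Conjecture (UG-hard). A recent preprint [12] presents a proof of that conjecture. Our proofs do not use it.

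Later algorithms restrict the input. For $q=2$ and graphs with a perfect matching, the ratio $5/3$ was obtained in [1], and $8/5$ in [4] if the graph is also triangle-free. Mömke, Popa, Roshany-Tabrizi, Ruderer and Vincze [10] simplify the graph before computing the matching. For $q=2$ this gives them $1.625$ on graphs with a perfect matching, and $1.5$ on subcubic and on claw-free graphs. For arbitrary $q$, Chandran et al. [3] bound the ratio of the matching algorithm in terms of the minimum degree and the size of the matching. Dvořák and Lahiri [5] give a PTAS for graphs that exclude a fixed minor, and they point to the gap in general graphs as an open problem.

### 1.2 Our results

Our main result determines the approximability of MEqC for all but finitely many $q$.

**Theorem 1.** *For every $q\ge18$, MEqC has a deterministic polynomial-time $(1+1/q)$-approximation in general graphs.*

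By [1], this ratio is best possible under the Unique Games Conjecture, unless P = NP. The running time is polynomial even when $q$ is part of the input.

We do not determine the best ratio for $2\le q\le17$. However, one of our lemmas improves the bound of [7] for every $q\ge3$. For $q=3$, for example, the ratio drops from $12/7$ to $3/2$.

**Theorem 2.** *For every $q\ge3$, MEqC has a deterministic polynomial-time $q/(q-1)$-approximation in general graphs.*

We now describe the ideas behind Theorem 1. The matching algorithm reserves one color at each vertex for the unmatched edges. The min–max formula for $(q-1)$-matchings singles out a set $U$ of vertices. Each of them contributes $q-1$ colors to the algorithm, but up to $q$ to the optimum. To catch up, we give some subsets of $U$ a color of their own on their unmatched edges. Such a color needs room at the neighbors of the subset, where it competes with the matching. We control this competition in three steps.

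1. We rebalance the matching so that, wherever possible, the neighbors of $U$ have room for two additional colors.
2. Where this is impossible, we show that the optimum is short of room as well.
3. On the rest of $U$ we solve a linear program over partitions. Its solution is a chain of partitions. We pick a random level of the chain and select each part with probability $1/(q+1)$.

Let $\nu$ be the size of a maximum $(q-1)$-matching. Section 2 defines $\varphi$, the number of colors gained during rebalancing, and $\Lambda$, the value of the linear program. The analysis rests on the following bound.

**Lemma 1.** *If $q\ge18$, then $q\cdot\mathsf{opt}(G)\le(q+1)(\nu+\varphi)+\Lambda$.*

Our rounding finds $\nu+\varphi+\Lambda/(q+1)$ colors, which is exactly what Lemma 1 requires.

Several ingredients are borrowed. Our normalization extends the splitting of degree-two vertices in [10]. Monochromatic triangles, the critical case of Lemma 6, are also the critical case in [3, 10]. The partition problem in step 3 is a form of the upper chromatic number of hypergraphs; see Bujtás and Tuza [2]. Chains of optimal partitions appear in Narayanan's work [11], and the threshold $1/q$ is the familiar one from set cover rounding [9].

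Section 2 presents the algorithm and Section 3 proves Lemma 1. Theorem 2 is proved in Section 4 and Theorem 1 in Section 5.

## 2 The Algorithm

Throughout, $q\ge3$. A vertex *sees* the colors of its incident edges, and $V(c)$ is the set of vertices that see the color $c$. We write $E[X]$ for the edges inside $X$, $E[X,Y]$ for the edges between $X$ and $Y$, and $\deg_F(x)$ for the number of edges of $F$ at $x$. We put $y^+=\max\{y,0\}$. A *$(q-1)$-matching* is an edge set $M$ with $\deg_M(x)\le q-1$ for all $x$.

**Normalized graph.** A vertex of degree at most $q$ cannot see too many colors. We replace every such vertex by leaves, one for each incident edge. This changes neither the edge set nor the set of feasible colorings. From now on, *every vertex is a leaf or has degree at least $q+1$.*

> **Algorithm 1: The basic algorithm.**
> 1. Normalize $G$ and compute a maximum $(q-1)$-matching $M$.
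> 2. Give each edge of $M$ its own color, and give color $0$ to all other edges.

**The matching and its dual.** We use Tutte's min–max formula for simple $b$-matchings [14, Chapter 33]:
$$\nu=\min_{U,W}\Big((q-1)|U|+|E[W]|+\sum_{K}\Big\lfloor\frac{(q-1)|K|+|E[K,W]|}{2}\Big\rfloor\Big).\tag{1}$$
Here $U$ and $W$ are disjoint vertex sets, and $K$ ranges over the components of $G-U-W$. A maximum $(q-1)$-matching and a minimizing pair can be found in polynomial time by the standard reduction to ordinary matching.

Below, "component" and the letter $K$ always refer to $G-U-W$. Let $\mathrm{odd}(K)\in\{0,1\}$ be the parity of $(q-1)|K|+|E[K,W]|$. For $w\in W$, let $e_w$ be the number of neighbors of $w$ outside $U$.

**Lemma 2.** *In polynomial time we can find a maximum $(q-1)$-matching $M$ and a minimizing pair $U,W$ with the following properties.*

*(a) Every component has at least three vertices.*

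*(b) Every $u\in U$ has $\deg_M(u)=q-1$, and no edge of $M$ lies inside $U$. In particular, $U$ contains no leaf.*

*(c) We have*
$$\nu=(q-1)|U|+\frac12\sum_{w\in W}e_w+\frac12\sum_K\big((q-1)|K|-\mathrm{odd}(K)\big).\tag{2}$$

*Proof.* Start with any minimizing pair. Suppose a component is a single vertex with $e$ neighbors in $W$. Moving it to $U$ or to $W$ replaces $\lfloor(q-1+e)/2\rfloor$ by $q-1$ or by $e$, and one of these is no larger. Suppose a component has two vertices, with $e\ge e'$ neighbors in $W$. Moving the first to $U$ and the second to $W$ replaces $q-1+\lfloor(e+e')/2\rfloor$ by $q-1+e'$. These moves keep the pair minimizing and do not affect other components. This gives (a).

At most $(q-1)|U|$ edges of $M$ meet $U$, and the remaining terms of (1) bound the number of other edges of $M$. Both bounds must be attained, which gives (b). Finally, (2) is a rearrangement of (1). ∎

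For the rest of this section, let $q\ge18$.

**Rebalancing the matching.** Call $u\in U$ *small* if its degree is exactly $q+1$. We modify an edge set $F$, initially equal to $M$. Orient each edge of $E[U,W]$ from $W$ to $U$ if it is in $F$, and from $U$ to $W$ otherwise. *Flipping* a directed path replaces $F$ by its symmetric difference with the path. This changes $\deg_F$ only at the two ends of the path.

*Modification 1: Augment at a small vertex.* Flip a directed path from a small vertex to some $w\in W$ with $\deg_F(w)\le q-2$.

*Modification 2: Shift load.* Flip a directed path from some $w'\in W$ with $\deg_F(w')\ge q-2$ to some $w\in W$ with $\deg_F(w)\le q-4$.

Modification 1 increases $|F|$. Modification 2 preserves $|F|$ and decreases $\sum_{w\in W}(\deg_F(w)-q+3)^+$, which is at most $2|V|$. So after polynomially many steps neither applies, and we fix the resulting $F$. It agrees with $M$ outside $E[U,W]$. All vertices of $U$ have $\deg_F\ge q-1$, and only small vertices can have $\deg_F>q-1$.

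A small vertex is *complete* if all its edges are in $F$. Let $\varphi$ be the number of complete vertices.

Let $T$ be the set of vertices reachable by directed paths from small vertices. Let $R$ consist of $T$ and all vertices reachable from some $w\in W$ with $\deg_F(w)\ge q-2$. Paths of length zero are allowed. Put
$$U_R=U\cap R,\qquad W_R=W\cap R,\qquad U_0=U\setminus R,\qquad W_0=W\setminus R.$$

**Lemma 3.**

*(a) For $w\in W$, we have $\deg_F(w)=q-1$ if $w\in T$, $\deg_F(w)\ge q-3$ if $w\in W_R$, and $\deg_F(w)\le q-3$ if $w\in W_0$.*

*(b) Every $u\in U\setminus T$ has degree at least $q+2$ and satisfies $\deg_F(u)=q-1$.*

*(c) For $X\in\{T,R\}$, all edges between $U\cap X$ and $W\setminus X$ are in $F$, and no edge between $W\cap X$ and $U\setminus X$ is in $F$.*

*Proof.* Part (a) follows from the definition of $R$ and the fact that no modification applies. Part (b) holds because $T$ contains all small vertices. Part (c) says that no directed edge leaves $T$ or $R$. ∎

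**The linear program.** For $x\notin U_0$, let $N_0(x)$ be the set of its neighbors in $U_0$, and let $d_x$ be the number of its other neighbors. Define
$$\beta_x=\begin{cases}q-d_x&\text{if }x\in W_0,\\ 1&\text{if }x\in W_R\text{ and }\deg_F(x)<q-1,\\ 0&\text{otherwise.}\end{cases}$$
We use a variable $z_S\ge0$ for every nonempty $S\subseteq U_0$ and a variable $\xi_x\ge0$ for every $x\notin U_0$. Write $\mathrm{cov}(X)=\sum_{S:\,S\cap X\ne\emptyset}z_S$. Let $\Lambda$ be the optimum of
$$\begin{aligned}\text{maximize}\quad& q\sum_Sz_S-(q-1)|U_0|-\sum_{x\notin U_0}\xi_x\\ \text{subject to}\quad&\mathrm{cov}(\{u\})=1&&(u\in U_0),\\ &\mathrm{cov}(\{u,u'\})\le1&&(uu'\in E[U_0]),\\ &\mathrm{cov}(N_0(x))\le q&&(x\notin U_0),\\ &\mathrm{cov}(N_0(x))\le\beta_x+\xi_x&&(x\notin U_0).\end{aligned}\tag{LP}$$
Integral vectors $z$ describe partitions of $U_0$. The variable $\xi_x$ is a penalty that is paid when more than $\beta_x$ parts are adjacent to $x$.

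**Lemma 4.** *In polynomial time we can compute an optimal solution $(z,\xi)$ and partitions $\pi_t$ of $U_0$, for $0\le t<1$, with two properties. The partition $\pi_t$ refines $\pi_{t'}$ whenever $t\ge t'$. Each set $S$ is a part of $\pi_t$ exactly for $t$ in a half-open interval of length $z_S$.*

*Proof.* The program is feasible and bounded, and it has polynomially many constraints. We first compute $\Lambda$. We then maximize $\sum_S|S|^2z_S$ over the optimal solutions.

In both programs, the dual constraint for $z_S$ has the form $h(S)\ge0$. Here $h$ is a sum of a constant, a modular function, nonnegative multiples of functions $S\mapsto\mathbf 1[S\cap X\ne\emptyset]$, and, in the second program, $-|S|^2$. Hence $h$ is submodular and can be minimized over nonempty sets in polynomial time. The ellipsoid method therefore returns optimal solutions with polynomial support [8].

Suppose that two sets $S,S'$ in the support of the second solution intersect and neither contains the other. Decrease $z_S$ and $z_{S'}$ by a small amount, and increase $z_{S\cap S'}$ and $z_{S\cup S'}$ by the same amount. This preserves $\sum_Sz_S$ and every $\mathrm{cov}(\{u\})$, and it increases no $\mathrm{cov}(X)$. It strictly increases $\sum_S|S|^2z_S$, a contradiction. So any two sets in the support are disjoint or nested.

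Declare $S$ to be a part of $\pi_t$ if $\sum_{S'\supsetneq S}z_{S'}\le t<\sum_{S'\supseteq S}z_{S'}$. For each $u\in U_0$, the intervals of the sets containing $u$ tile $[0,1)$, with larger sets first. This proves the lemma. ∎

Let $n_x(t)$ be the number of parts of $\pi_t$ that meet $N_0(x)$. This function is nondecreasing, and
$$\int_0^1n_x(t)\,dt=\mathrm{cov}(N_0(x))\le\min\{q,\ \beta_x+\xi_x\}.\tag{3}$$
The second constraint of (LP) shows in the same way that no edge joins two different parts of any $\pi_t$.

> **Algorithm 2: The $(1+1/q)$-approximation.**
> 1. Normalize $G$. Compute $F$ and the partitions $\pi_t$.
> 2. Draw $\theta$ uniformly from $[0,1/q)$. Put each part of $\pi_\theta$ into a family $\mathcal A$, independently with probability $p=1/(q+1)$.
> 3. Give a new color to each edge of $F$ that does not meet $U$. For each $u\in U$, color its edges in $F$ with exactly $q-1$ new colors, or with exactly $q$ new colors if $u$ is complete.
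> 4. For each $S\in\mathcal A$, give one new color to all edges outside $F$ that meet $S$. Give color $0$ to the remaining edges.
> 5. While some vertex sees more than $q$ colors, merge two colors that it sees on edges outside $F$.

Let $c_x$ be the number of colors that $x$ sees on edges outside $F$ after step 4. Define the *room* and the *excess* of $x$ by
$$\sigma_x=q-\min\{\deg_F(x),q-1\}\ge1,\qquad o_x=(c_x-\sigma_x)^+.$$

**Lemma 5.** *Algorithm 2 returns an edge $q$-coloring with at least $\nu+\varphi+|\mathcal A|-\sum_{x\notin U_0}o_x$ colors.*

*Proof.* By Lemma 2(b), step 3 is well defined and uses $\nu+\varphi$ colors. Step 4 is well defined because no edge joins two parts. It uses at least $|\mathcal A|$ colors, since every vertex of $U_0$ has an edge outside $F$. For $u\in U_0$ we have $c_u=1$, so $o_u=0$.

A complete vertex sees exactly $q$ colors. Any other vertex $x$ sees at most $q-\sigma_x$ colors on $F$. If it sees more than $q$ colors in total, then it sees more than $\sigma_x\ge1$ colors outside $F$, and two of them can be merged. Each merge loses one color and reduces the total excess by at least one. ∎

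## 3 An upper bound on the optimal solution

Fix an optimal coloring. Call a color *outer* if no vertex of $U$ sees it. For $x\notin U$, let $r_x$ be the number of outer colors that $x$ sees. Note that $r_w\le e_w$ for $w\in W$.

### 3.1 Counting the outer colors

The next lemma holds for every $q\ge3$.

**Lemma 6.** *There are numbers $\gamma_K\ge|K|/6$, with $\gamma_K\ge3/4$ whenever $\mathrm{odd}(K)=1$, such that*
$$\#\{\text{outer colors}\}+\frac14\sum_K\sum_{v\in K}(q-r_v)\le\frac12\sum_{w\in W}r_w+\sum_K\Big(\frac q2|K|-\gamma_K\Big).\tag{4}$$

*Proof.* Double counting gives
$$\#\{\text{outer colors}\}=\frac12\sum_{x\notin U}r_x-\sum_{c\text{ outer}}\frac{|V(c)|-2}{2}.$$
Say that a vertex *repeats* a color if at least two of its edges have that color. For each outer color $c$, divide the amount $(|V(c)|-2)/2\ge0$ equally among the vertices outside $W$ that repeat $c$, if there are any. In addition, give $(q-r_v)/4$ to every vertex $v$ of a component. Let $\gamma_K$ be the total received by $K$. Then (4) holds, because $r_v/2+(q-r_v)/4=q/2-(q-r_v)/4$.

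Call an outer color *exceptional* if its edges form a triangle inside a component. Such a color gives $1/6$ to each of its vertices. Any other outer color gives at least $1/4$ to each recipient. Indeed, either $|V(c)|\ge4$, or $|V(c)|=3$ and there are at most two recipients.

A vertex $v\in K$ with $r_v<q$ receives at least $1/4$. If $r_v=q$, then $v$ has at least $q+1$ edges, all with outer colors, so it repeats one. Hence every vertex receives at least $1/6$, and at least $1/4$ unless it lies in an exceptional triangle. In particular, $\gamma_K\ge|K|/6$.

Now let $\mathrm{odd}(K)=1$. If $|K|\ge5$, then $\gamma_K\ge5/6$. Otherwise $|K|\in\{3,4\}$, and $K$ contains at most one exceptional triangle. If it contains none, or if $|K|=4$, then $\gamma_K\ge3/4$.

It remains to consider the case in which $K$ is itself an exceptional triangle. Then $\gamma_K\ge1/2+1/4$, unless every $v\in K$ has $r_v=q$ and repeats no other color. In that event each $v\in K$ has exactly $q-1$ further edges, all leading to $W$. Then $(q-1)|K|+|E[K,W]|=6(q-1)$ is even, a contradiction. ∎

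### 3.2 The proof of Lemma 1

Let $q\ge18$, and put
$$\eta=\frac{q-3}{q(q-7)},\qquad\mu=\frac{2}{q(q-7)}.$$
Then
$$\frac1q\le\eta\le\frac16,\qquad \mu(q-3)=2\eta,\qquad 3\eta-\mu(q-1)=\frac1q,\qquad\mu q\le\frac14-\frac1q.\tag{5}$$
The last inequality is the reason for the threshold $18$. We assign a price to every $x\notin U_0$:
$$\lambda_x=\begin{cases}1/4&\text{if }x\in T\text{ or }x\text{ lies in a component},\\ \eta&\text{if }x\in R\setminus T,\\ 0&\text{if }x\in W_0.\end{cases}$$

Call a color a *core* color if some vertex of $U_0$ sees it. Call it a *middle* color if it is neither core nor outer. Let $m_x$ be the number of core colors that $x$ sees.

Join two vertices of $U_0$ if they see a common color, and let $\pi^*$ be the resulting partition into connected classes. Each class can be ordered so that every vertex but the first shares a color with an earlier vertex. Therefore
$$\#\{\text{core colors}\}\le(q-1)|U_0|+|\pi^*|.\tag{6}$$
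Adjacent vertices of $U_0$ lie in the same class. Edges from a vertex $x\notin U_0$ to different classes have different core colors, so at most $m_x\le q$ classes meet $N_0(x)$. Thus the indicator vector of $\pi^*$, together with $\xi_x=(m_x-\beta_x)^+$, is feasible for (LP). It follows that
$$\Lambda\ge q|\pi^*|-(q-1)|U_0|-\sum_{x\notin U_0}(m_x-\beta_x)^+.\tag{7}$$

A color is *private* to $u\in U_R$ if $u$ is the only vertex of $U$ that sees it. The edges at $u$ with such a color are *private edges*; their other ends lie outside $U$. Let $P_u$ be the number of colors private to $u$, and let $s_x$ be the number of private edges at a vertex $x$. For $x\notin U$, the private edges at $x$ have distinct middle colors, since $G$ is simple. Hence
$$m_x+r_x+s_x\le q\qquad(x\notin U).\tag{8}$$
For $w\in W$, let $a_w$ be the number of edges of $F$ between $w$ and $U_R$.

**Lemma 7.** *The number of middle colors is at most*
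$$\Big(1+\frac1q\Big)\big((q-1)|U_R|+\varphi\big)-\frac12\sum_{u\in U_R}m_u+\sum_{x\notin U}\lambda_xs_x-\sum_{w\in W_R}(\lambda_w+\mu)a_w-\eta\sum_{w\in W_0}(a_w-s_w).$$

*Proof.* A middle color is private or is seen by at least two vertices of $U_R$. So the number of middle colors is at most $\sum_{u\in U_R}(q+P_u-m_u)/2$.

We claim that every $u\in U_R$ satisfies
$$\frac{q+P_u}{2}-\lambda_us_u+(\lambda_u+\mu)\deg_F(u)\le\begin{cases}q+1&\text{if }u\text{ is complete},\\ q-1/q&\text{otherwise.}\end{cases}\tag{9}$$
We always have $s_u\ge P_u$. If $P_u=q$, then all edges at $u$ are private.

*Case 1: $u\in T$.* Since $u$ has degree at least $q+1$, we have $2P_u\le s_u+q-1$. So the first two terms of (9) sum to at most $(3q-1)/4$. If $u$ is complete, the left side is at most $q+\mu(q+1)\le q+1$. Otherwise $\deg_F(u)\le q$, and the left side is at most $q-1/4+\mu q\le q-1/q$.

*Case 2: $u\notin T$.* By Lemma 3(b), $u$ has degree at least $q+2$ and $\deg_F(u)=q-1$. If $P_u=q$, the left side is at most
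$$q-\eta(q+2)+(\eta+\mu)(q-1)=q-3\eta+\mu(q-1)=q-1/q.$$
If $P_u\le q-1$, it is at most
$$\frac q2+\Big(\frac12-\eta\Big)(q-1)+(\eta+\mu)(q-1)=q-\frac12+\mu(q-1),$$
which is no larger because $3\eta\le1/2$. This proves (9).

Next we claim that
$$\sum_{u\in U_R}\lambda_u\big(s_u-\deg_F(u)\big)\le\sum_{x\notin U}\lambda_xs_x-\sum_{w\in W_R}\lambda_wa_w-\eta\sum_{w\in W_0}(a_w-s_w).\tag{10}$$
Only edges $ux$ with $u\in U_R$ and $x\notin U$ contribute to either side. Let $\delta=1$ if $ux$ is private and $\delta=0$ otherwise. We compare the contributions of $ux$ using Lemma 3(c).

- If $x$ lies in a component, the edge contributes at most $\lambda_u\delta$ on the left and $\delta/4$ on the right.
- If $x\in W$ and $ux\notin F$, then $x\in W_R$ and $\lambda_x\ge\lambda_u$. The contributions are $\lambda_u\delta$ and $\lambda_x\delta$.
- If $x\in W_R$ and $ux\in F$, then $\lambda_x\le\lambda_u$. The contributions are $-\lambda_u(1-\delta)$ and $-\lambda_x(1-\delta)$.
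- If $x\in W_0$, then $ux\in F$. The contributions are $-\lambda_u(1-\delta)$ and $-\eta(1-\delta)$, and $\eta\le\lambda_u$.

This proves (10).

All complete vertices lie in $U_R$, so the right sides of (9) sum to $(1+1/q)((q-1)|U_R|+\varphi)$. The lemma follows from (9), (10) and $\sum_{u\in U_R}\deg_F(u)\ge\sum_{w\in W_R}a_w$. ∎

We now collect the terms of Lemmas 6 and 7 that belong to a vertex $w\in W$. Put
$$g_w=\begin{cases}r_w/2+\lambda_ws_w-(\lambda_w+\mu)a_w&\text{if }w\in W_R,\\ r_w/2-\eta(a_w-s_w)&\text{if }w\in W_0.\end{cases}$$

**Lemma 8.** *Every $w\in W$ satisfies $g_w\le\big(1+\frac1q\big)\frac{e_w}{2}-\frac1q(m_w-\beta_w)^+$.*

*Proof.* We omit the subscript $w$.

First let $w\in W_0$. All edges from $w$ to $U_R$ are in $F$, so $s\le a$ and $d=a+e$. Also $r\le e$. By (8),
$$(a-s)+(e-r)\ge(m+d-q)^+=(m-\beta)^+.$$
Since $\eta\ge1/q$ and $1/2\ge1/q$, we get $g\le e/2-(m-\beta)^+/q$.

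Now let $w\in W_R$. We claim that
$$\lambda(r+s)+\Big(\frac12-\lambda\Big)r\le\lambda(q-1)+\Big(\frac12-\lambda\Big)e-\lambda(m-1)^+.\tag{11}$$
This follows from (8) and $r\le e$, except when $m=0$ and $r+s=q$. In that case every color at $w$ is outer or is the color of a private edge at $w$. Consequently, every edge from $w$ to $U$ is private. As $w$ has degree at least $q+1$, we get $e\ge q+1-s=r+1$. Then (11) holds because $\lambda\le1/2-\lambda$.

Next, we have
$$\lambda(q-1)+\frac{1-\beta}{q}\le(\lambda+\mu)\deg_F(w)\le(\lambda+\mu)(a+e).\tag{12}$$
The second inequality uses Lemma 3(c). For the first, there are two cases. If $\deg_F(w)=q-1$, then $\beta=0$ and $\mu(q-1)\ge2\eta\ge1/q$. Otherwise $\beta=1$, $\lambda=\eta$ and $\deg_F(w)\ge q-3$, so
$$\eta\big(q-1-\deg_F(w)\big)\le2\eta=\mu(q-3)\le\mu\deg_F(w).$$

The left side of (11) equals $r/2+\lambda s$. Combining (11) and (12) gives
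$$g\le\Big(\frac12+\mu\Big)e-\frac{1-\beta}{q}-\lambda(m-1)^+.$$
The lemma follows since $\mu\le1/(2q)$, $\lambda\ge1/q$ and $(m-\beta)^+\le(1-\beta)+(m-1)^+$. ∎

*Proof of Lemma 1.* We first check that
$$\frac q2|K|-\gamma_K\le\Big(1+\frac1q\Big)\frac{(q-1)|K|-\mathrm{odd}(K)}{2}.\tag{13}$$
This is equivalent to $\gamma_K\ge(|K|+(q+1)\,\mathrm{odd}(K))/(2q)$. If $\mathrm{odd}(K)=0$ or $|K|\ge5$, it follows from $\gamma_K\ge|K|/6$ and $q\ge9$. Otherwise it follows from $\gamma_K\ge3/4$ and $q\ge10$.

For a vertex $v$ of a component, (8) gives $\lambda_vs_v\le(q-r_v)/4-m_v/q$. Now add (6) and the bounds of Lemmas 6 and 7, and apply Lemma 8 and (13). Since $\beta_x=0$ on $U_R$ and on the components, equation (2) yields
$$\mathsf{opt}(G)\le(q-1)|U_0|+|\pi^*|+\Big(1+\frac1q\Big)\big(\nu-(q-1)|U_0|+\varphi\big)-\frac1q\sum_{x\notin U_0}(m_x-\beta_x)^+.$$
Multiplying by $q$ and using (7) finishes the proof. ∎

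## 4 A $q/(q-1)$-approximation for $q\ge3$

*Proof of Theorem 2.* Algorithm 1 returns a feasible coloring with at least $\nu$ colors. In an optimal coloring, the vertices of $U$ see at most $q|U|$ colors. By Lemma 6 and $r_w\le e_w$,
$$\mathsf{opt}(G)\le q|U|+\frac12\sum_{w\in W}e_w+\sum_K\Big(\frac q2|K|-\frac34\,\mathrm{odd}(K)\Big).$$
For $q\ge3$ we have $\frac{q}{2(q-1)}\le\frac34$. Comparing term by term with (2) gives $\mathsf{opt}(G)\le\frac{q}{q-1}\nu$. ∎

## 5 A $(1+1/q)$-approximation for $q\ge18$

By Lemma 5, it remains to bound the expected excess. For $x\notin U_0$, let $j_x(t)$ be the number of parts of $\pi_t$ that are joined to $x$ by an edge outside $F$. This function is nondecreasing and at most $n_x(t)$.

Let $J_x$ be the number of these parts at time $\theta$ that belong to $\mathcal A$. Given $\theta$, the variable $J_x$ is binomial with $j_x(\theta)$ trials and success probability $p=1/(q+1)$. Since $c_x\le J_x+1$,
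$$o_x\le(J_x+1-\sigma_x)^+.\tag{14}$$

Outside $W_0$, the penalties of the linear program pay for the excess.

**Lemma 9.** *If $x\notin U_0\cup W_0$, then $(q+1)\,\mathbb E[o_x]\le\xi_x$.*

*Proof.* Here $\beta_x\in\{0,1\}$ and $\sigma_x\ge\beta_x+1$, so $o_x\le(J_x-\beta_x)^+$. We may assume that $N_0(x)\neq\emptyset$, so that $n_x(t)\ge\beta_x$ for all $t$. Disregarding $\beta_x$ of the trials gives $\mathbb E[o_x\mid\theta]\le p\,(n_x(\theta)-\beta_x)$. Since $n_x$ is nondecreasing, (3) gives
$$\mathbb E[n_x(\theta)]\le\int_0^1n_x(t)\,dt\le\beta_x+\xi_x.\qquad∎$$

For $W_0$ we use a second source of payment. For $u\in U_0$, let $\tau_u$ be the measure of the set of times $t\in[1/q,1)$ at which $\{u\}$ is not a part of $\pi_t$. For $w\in W_0$, put
$$H_w=\sum_{u\in U_0:\ uw\in F}\tau_u.$$

Suppose that many parts are adjacent to $w$ before time $1/q$. Then, by (3), the vertices matched to $w$ cannot all be singleton parts throughout $[1/q,1)$, unless a penalty is paid. The next lemma makes this quantitative.

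**Lemma 10.** *If $w\in W_0$, then*
$$(q+1)\,\mathbb E[o_w]\le\frac{q}{2(q-1)}H_w+\xi_w.$$

*Proof.* Let $k$ be the number of edges of $F$ from $w$ to $U_0$. Among the $d_w$ edges from $w$ to $V\setminus U_0$, let $f$ be the number in $F$ and $g$ the number outside $F$. By Lemma 3(a),
$$\sigma:=\sigma_w=q-k-f\ge3.$$
Let $j$ be the largest value of $j_w(t)$ for $t<1/q$, and let $t_0$ be the first time at which it is attained. Put
$$i=j+g-\sigma,\qquad\alpha=\Pr[\theta\ge t_0]=1-qt_0.$$
Besides (14), we have $c_w\le j_w(\theta)+g$. Hence $o_w$ is always zero if $j\le2$ or $i\le0$. So assume $j\ge3$ and $i\ge1$.

We also have $j\le q$. Otherwise $\int_0^1n_w\ge t_0+(1-t_0)(q+1)>q$, contrary to (3).

*A lower bound on the payment.* We have $n_w(t)\ge1$ for $t<t_0$ and $n_w(t)\ge j$ for $t\ge t_0$. Consider a vertex $u\in U_0$ with $uw\in F$. When it forms a singleton part, that part is counted by $n_w(t)$ but not by $j_w(t)$. Therefore
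$$\int_0^1n_w(t)\,dt\ge t_0+(1-t_0)j+\Big(1-\frac1q\Big)k-H_w.$$
By (3), the left side is at most $q-f-g+\xi_w$. Rearranging, and using $k+j\le q+i$, gives
$$H_w+\xi_w\ge i-\frac{k+j-1}{q}+\frac{(j-1)\alpha}{q}\ge\frac{(q-1)(i-1)+2\alpha}{q}.$$
Since $\frac{q}{2(q-1)}\le1$, we obtain
$$\frac{q}{2(q-1)}H_w+\xi_w\ge\frac{i-1}{2}+\frac{\alpha}{q-1}.\tag{15}$$

*An upper bound on the excess.* Fix $\theta$. The variable $J_w$ involves at most $j\le\min\{q,\ i+\sigma\}$ trials. Disregard $\sigma-3$ of them, or all of them if there are fewer. At most $N=\min\{q,\ i+3\}$ trials remain. If $J'$ of these succeed, then (14) gives $o_w\le(J'-2)^+\le\binom{J'}{3}$. Hence
$$(q+1)\,\mathbb E[o_w\mid\theta]\le\binom N3p^2.$$

If $i\ge2$, we use $N(N-1)p^2\le1$ to get
$$\binom N3p^2\le\frac{N-2}{6}\le\frac{i+1}{6}\le\frac{i-1}{2}.$$
If $i=1$, then $c_w\le\sigma$ whenever $\theta<t_0$. Thus
$$(q+1)\,\mathbb E[o_w]\le\frac{4\alpha}{(q+1)^2}\le\frac{\alpha}{q-1}.$$
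In both cases the lemma follows from (15). ∎

*Proof of Theorem 1.* By Lemma 4, $\sum_Sz_S=\int_0^1|\pi_t|\,dt$. Splitting this integral at $1/q$ gives
$$\Lambda=\mathbb E|\pi_\theta|-q\int_{1/q}^1\big(|U_0|-|\pi_t|\big)\,dt-\sum_{x\notin U_0}\xi_x.$$
The number $|U_0|-|\pi_t|$ is at least half the number of vertices that lie in non-singleton parts of $\pi_t$. Moreover, every $u\in U_0$ has exactly $q-1$ edges in $F$. Hence
$$q\int_{1/q}^1\big(|U_0|-|\pi_t|\big)\,dt\ge\frac q2\sum_{u\in U_0}\tau_u\ge\frac{q}{2(q-1)}\sum_{w\in W_0}H_w.$$
Since $\mathbb E|\pi_\theta|=(q+1)\,\mathbb E|\mathcal A|$, Lemmas 9 and 10 yield
$$(q+1)\,\mathbb E\Big[|\mathcal A|-\sum_{x\notin U_0}o_x\Big]\ge\Lambda.\tag{16}$$

It remains to remove the randomness. There are only polynomially many distinct partitions $\pi_\theta$, and we try them all. For a fixed partition, $o_x$ is a function of $J_x$. Indeed, $c_x=J_x$ if every edge at $x$ outside $F$ leads to a selected part, and $c_x=J_x+1$ otherwise. The conditional expectations in (16) are therefore binomial sums, computable in polynomial time. We decide on the parts one at a time without decreasing the conditional expectation. This produces a family $\mathcal A$ with $|\mathcal A|-\sum_xo_x\ge\Lambda/(q+1)$.

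By Lemmas 5 and 1, the resulting edge $q$-coloring has at least
$$\nu+\varphi+\frac{\Lambda}{q+1}\ge\frac{q}{q+1}\,\mathsf{opt}(G)$$
colors. ∎
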